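\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}

\renewcommand{\tilde}{\widetilde}
\newcommand{\grE}{\mathsf{E}}
\newcommand{\grF}{\mathsf{F}}
\newcommand{\grG}{\mathsf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\title[Tame torsors]{Springer's theorem for tame torsors over
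  Henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Springer's theorem for tame quadratic forms is extended to all
  tamely ramified reductive groups. Over a Henselian field with
  arbitrary value group and residue field, the torsors split by a
  tame extension correspond bijectively to the gradable torsors over
  the associated graded ring, and they are classified by explicit
  data over the residue field. The correspondence preserves Tits
  indices. For a split group, it accounts for all torsors over all
  Henselian fields of residue characteristic~$p$ exactly when $p$ is
  not a torsion prime.
\end{abstract}

\maketitle

Springer \cite{Sp} showed that a quadratic form over a nondyadic
complete discretely valued field is governed by two forms over the
residue field. After work of Tietze \cite{Ti} and
Renard--Tignol--Wadsworth \cite{RTW}, Elomary and Tignol \cite{ET}
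found the version of this result that holds over every Henselian
field $F$: the Witt group of the forms split by a tame extension is
the Witt group of graded forms over the graded ring $\gr(F)$. In
residue characteristic~$2$, this is a sum of copies of the quadratic
Witt group of the residue field $\overline F$, indexed by the value
group $\Gamma_F$ modulo~$2$.

Nonsingular forms of dimension $2n$ are the torsors under the
orthogonal group $\mathrm O_{2n}$. We show that the theorem holds with
any reductive group in place of $\mathrm O_{2n}$, still with no
condition on the Henselian field. Let $G$ be a reductive group, not
necessarily connected, over the valuation ring of $F$. Write
$H^1_t(F,G)$ for the set of isomorphism classes of \emph{tame}
$G$-torsors, those that have a point in a tame extension of $F$. Our
main result (Theorem~\ref{thm:main}) is a canonical bijection
\begin{equation}
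  \label{eq:1}
  \partial\colon H^1_t(F,G)\stackrel{\sim}{\to}
  H^1_g\bigl(\gr(F),G\bigr)
\end{equation}
onto the set of isomorphism classes of $G$-torsors over $\gr(F)$ that
admit a grading, followed by a bijection
\begin{equation}
  \label{eq:2}
  H^1_g\bigl(\gr(F),G\bigr)\stackrel{\sim}{\to}
  \{(Y,\varphi)\}/\!\sim
\end{equation}
which depends on a choice of uniformizing parameters. Here $Y$ is a
$G$-torsor over $\overline F$ and $\varphi\colon\mu\to\Aut(Y)$ is a
homomorphism, where $\mu$ is the diagonalizable $\overline F$-group
scheme with character group $\Gamma_F\otimes\Q/\Z$. Pairs are taken up
to isomorphism, and $\varphi$ may be multiplied by any homomorphism
from $\mu$ to a split torus that centralizes it.

Good reduction of $G$ is not essential: the theorem also applies to
every connected reductive $F$-group split by a tame extension, with
$\mu$ acting on the residue group. The equality of Witt indices in
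\cite{ET} becomes an equality of Tits indices, and the decomposition
of tame forms into binary forms has as its counterpart the existence
of tame maximal tori (Corollary~\ref{cor:groups}). Finally, we
determine when tameness is automatic. If the identity component
$G^\circ$ is split and $G$ is defined over $\Z$, this happens for all
Henselian fields of residue characteristic $p$ if and only if $p$
divides neither the order of $G/G^\circ$ nor the torsion index of
$G^\circ$ (Theorem~\ref{thm:range}).

Several cases were known. For $\mathrm{PGL}_n$, \eqref{eq:1} is
essentially the correspondence of Hwang--Wadsworth \cite{HW} between
tame and graded division algebras. Hermitian forms and involutions are
treated in \cite{RTW} and \cite{TW}, with restrictions in residue
characteristic~$2$. For general groups, Bruhat--Tits \cite{BT3}
compute Galois cohomology when the valuation is complete and discrete
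and the residue field is perfect; see Prasad \cite{Pr} for tame
descent over discretely valued fields. Gille--Pianzola \cite{GP}
classify torsors over iterated Laurent series fields of
characteristic~$0$ by means of loop torsors, which are the prototype
of our pairs $(Y,\varphi)$. Gille \cite{Gi} studies tame loop torsors
in all characteristics. Ofek \cite{Of} adapts the theory to Henselian
fields of equal characteristic, and shows that all torsors are loop
torsors if the characteristic is good, in particular prime to the
order of the Weyl group. Tame loop torsors involve only the part of
$\mu$ prime to $p$, whereas the dyadic theorem of \cite{ET} rests on
its infinitesimal part. For arbitrary valuations, our result appears
to be new already for algebras with quadratic pair in residue
characteristic~$2$, and for exceptional groups at their torsion
primes. In another direction, Verstraete \cite{Ve} computes the
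quotients of a filtration on the wild part of the Witt group. We do
not classify wild torsors; the closing example shows that $\gr(F)$
does not determine them.

In \S\ref{sec:graded} we translate graded torsors into data over
$\overline F$. In \S\ref{sec:models} the tame norms of \cite{ET} are
replaced by models over a Rees ring, and the torsors that have a model
are classified. In \S\ref{sec:tame} we prove that these are exactly
the tame torsors. This is the main difficulty, since $F$ may have
defect and arbitrary rank, so that there is no complete metric space
in which to look for a Galois-fixed point. (A fixed point theorem for
certain buildings of higher rank is in \cite{SS}.) We construct a
barycenter over the algebraic closure of $F$, and bring it down by
flat descent.

Throughout, $v$ is a nontrivial Henselian valuation on $F$, extended
to an algebraic closure $K$. The valuation rings are $O_F$ and $O$,
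and $\Gamma=v(K^\times)=\Gamma_F\otimes\Q$. We put
$F^{\geq\gamma}=\{a\in F\mid v(a)\geq\gamma\}$ and
$\grF=\gr(F)=\bigoplus_{\gamma\in\Gamma}F^{\geq\gamma}/F^{>\gamma}$.
Let $F_t$ be the maximal tame extension of $F$. The group
$\Aut(K/F_t)$ is the kernel of the action of $\Aut(K/F)$ on $\gr(K)$.
It is a pro-$p$-group if $\charac\overline F=p>0$.

A \emph{norm} on a vector space $W$ is a function
$\alpha(\sum a_ie_i)=\min(v(a_i)+\gamma_i)$, where
$\gamma_i\in\Gamma$ and $(e_i)$ is a finite base, said to \emph{split}
$\alpha$. We write $\gr_\alpha(W)$ for the associated graded space and
$\tilde w$ for the image of $w$ in degree $\alpha(w)$. A base splits
$\alpha$ if and only if its image is a base of $\gr_\alpha(W)$
\cite[Corollary~2.3]{RTW}. A \emph{reductive group} over a ring is a
smooth affine group scheme $G$ such that $G^\circ$ is reductive in the
sense of \cite{SGA3} and $G/G^\circ$ is finite \'etale. Torsors are
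right torsors, and ${}^XP$ is the twist of $P$ by the torsor $X$.

\section{Torsors over graded fields}
\label{sec:graded}

A \emph{graded scheme} over a $\Gamma$-graded ring is an affine scheme
whose coordinate algebra is $\Gamma$-graded. Morphisms, points, groups
and torsors are called graded when the algebra homomorphisms that
define them preserve degrees. A grading is the same as an action of
the diagonalizable group $D(\Gamma)=\Spec\Z[\Gamma]$ covering its
action on the base. Gradings are therefore inherited by functorial
constructions that commute with base change, such as twists, quotients
and schemes of isomorphisms.

We use the word \emph{bigraded} for gradings by $\Gamma^2$, and view
graded objects as bigraded objects with degrees $(\gamma,\gamma)$. A
bigraded torsor $Z$ under a graded group gives two graded torsors
$Z^{(1)}$, $Z^{(2)}$ with the same underlying torsor, by retaining the
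first or the second degree. Two graded torsors are \emph{linked} if
they are isomorphic, as graded torsors, to $Z^{(1)}$ and $Z^{(2)}$ for
some $Z$.

Choose a graded ring $\grE$ with $\grF\subseteq\grE\subseteq\gr(K)$
and $\grE_0=\overline F$ that has a unit in every degree. To find one,
take a group of nonzero homogeneous elements of $\gr(K)$ that contains
those of $\grF$ and is maximal subject to having $\overline F^\times$
as its part of degree~$0$. If its degrees did not exhaust $\Gamma$,
some $\gamma$ would have prime order $\ell$ modulo them, and we could
adjoin an $\ell$-th root of an element of degree $\ell\gamma$. The
ring $\grE$ is our choice of uniformizing parameters.

Let $\mu=D(\Gamma/\Gamma_F)$ over $\overline F$. For a graded
$\grF$-module $M$, let
\[
\omega(M)=(M\otimes_\grF\grE)_0,
\]
with $\mu$ acting on $M_\gamma\otimes\grE_{-\gamma}$ by the character
$\gamma+\Gamma_F$. The functor $\omega$ is an equivalence from graded
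$\grF$-modules to $\mu$-modules, since both categories are semisimple,
with simple objects indexed by $\Gamma/\Gamma_F$ and having
endomorphism ring $\overline F$. We have
$\omega(M)\otimes_{\overline F}\grE=M\otimes_\grF\grE$, and $\grE$ is
free over $\overline F$ and over $\grF$. Hence $\omega$ respects
tensor products, and identifies graded $\grF$-schemes with affine
$\overline F$-schemes with an action of $\mu$. By flat descent,
reductive groups, maximal tori and torsors correspond to objects of
the same kind.

Let $\grG$ be a graded reductive $\grF$-group and
$\overline G=\omega(\grG)$. Suppose $Y$ is a $\mu$-equivariant
$\overline G$-torsor, and a split torus $S$ acts on $Y$ by torsor
automorphisms that commute with $\mu$. Multiplying the action of $\mu$
by a homomorphism $\psi\colon\mu\to S$ gives another equivariant
torsor, which we call a \emph{shift} of $Y$.

\begin{prop}
  \label{prop:omega}
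  The functor $\omega$ is an equivalence between graded
  $\grG$-torsors and $\mu$-equivariant $\overline G$-torsors. Graded
  torsors $Y_1$, $Y_2$ are linked if and only if $\omega(Y_2)$ is
  isomorphic to a shift of $\omega(Y_1)$.
\end{prop}

\begin{proof}
  Only the second statement remains to be proved. Let $Z=\Spec A$ be a
  bigraded torsor, and put
  $A^\varepsilon=\bigoplus_\gamma A_{\gamma,\gamma+\varepsilon}$. As
  $A$ is finitely generated, the $\varepsilon$ with
  $A^\varepsilon\neq0$ lie in a finitely generated, hence free,
  subgroup $\Lambda\subseteq\Gamma$. The decomposition
  $A=\bigoplus A^\varepsilon$ defines an action of the split torus
  $S=D(\Lambda)$ on the equivariant torsor $\omega(Z^{(1)})$. Choose a
  homomorphism $\varepsilon\mapsto e_\varepsilon$ from $\Lambda$ to
  $\grE^\times$ with $\deg e_\varepsilon=\varepsilon$. Multiplication
  by $e_{-\varepsilon}$ on $A^\varepsilon\otimes\grE$ gives an
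  isomorphism between the $\overline G$-torsors $\omega(Z^{(1)})$ and
  $\omega(Z^{(2)})$, which adds $\varepsilon$ to the weights of $\mu$.
  So $\omega(Z^{(2)})$ is the shift of $\omega(Z^{(1)})$ by the dual
  of $\Lambda\to\Gamma/\Gamma_F$.

  Conversely, let $S$ and $\psi$ define a shift of $\omega(Y_1)$. The
  action of $S$ decomposes $\grF[Y_1]$ into graded submodules indexed
  by the characters $\chi$ of $S$. Lift the dual of $\psi$ to a
  homomorphism $\chi\mapsto\varepsilon(\chi)\in\Gamma$, and give
  bidegree $(\gamma,\gamma+\varepsilon(\chi))$ to the elements of
  degree $\gamma$ and weight $\chi$. We get a bigraded torsor $Z$ with
  $Z^{(1)}=Y_1$, and $\omega(Z^{(2)})$ is the given shift by the first
  part.
\end{proof}

If $\grG$ is defined over $\overline F$, then $\mu$ acts trivially on
$\overline G$, and equivariant torsors are the pairs $(Y,\varphi)$ of
\eqref{eq:2}.

\begin{example}
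  \label{ex:orth}
  For $\mathrm O_{2n}$, such a pair is a nonsingular quadratic space
  over $\overline F$ graded by $\Gamma/\Gamma_F$. Its components
  $q_\delta$ with $\delta\in\frac12\Gamma_F/\Gamma_F$ are nonsingular
  and pairwise orthogonal, and the other components add up to a
  hyperbolic space. A shift alters weights only on the hyperbolic
  summand on which $S$ has nonzero weights, and any graded hyperbolic
  plane can be shifted to weight~$0$. Thus, in a given dimension, a
  pair up to shift amounts to the family of Witt classes of the
  $q_\delta$.
\end{example}

The next lemma is a variant of the Borel--Mostow theorem, which is put
to a similar use in \cite{GP}.

\begin{lem}
  \label{lem:torus}
  A connected graded reductive $\grF$-group has a graded maximal
  torus.
\end{lem}

\begin{proof}
  We show by induction on the dimension that a connected reductive
  $\overline F$-group $H$ with an action of $\mu$ has a stable maximal
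  torus. If the action is trivial, any maximal torus will do.
  Otherwise, $\mu$ acts through a faithful action of a nontrivial
  finite diagonalizable group, which contains $\mu_\ell$ for some
  prime $\ell$. The group $H'=(H^{\mu_\ell})^\circ$ is reductive
  \cite[Proposition~A.8.12]{CGP}, stable under $\mu$, and different
  from $H$. Let $T'$ be a stable maximal torus of $H'$. It suffices to
  see that the centralizer of $T'$ in $H$ is a maximal torus, and for
  this we may extend scalars to $\overline K$.

  If $\ell\neq\charac\overline F$, this is a known property of the
  fixed group of a semisimple automorphism
  \cite[Th\'eor\`eme~1.8]{DM}. If $\ell=\charac\overline F$, then
  $\mu_\ell$ is connected, so it embeds in the adjoint group of $H$.
  Its centralizer there is smooth, and $\mu_\ell$ is central in the
  identity component of this centralizer. It thus lies in a Cartan
  subgroup of that component, which is the product of a torus and a
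  unipotent group. Therefore $\mu_\ell$ lies in a torus, so $H'$ has
  the same rank as $H$ and $T'$ is maximal in $H$.
\end{proof}

\section{Models and residues}
\label{sec:models}

For $F\subseteq L\subseteq K$, consider the Rees ring
\[
R_L=\bigoplus_{\gamma\in\Gamma}L^{\geq\gamma}\,t^\gamma
\subseteq L[\Gamma],
\]
where $t^\gamma$ has degree $\gamma$, and let $R=R_F$. Base change
along the obvious graded map $R\to\grF$ is called \emph{reduction}.
Base change along $R\to F$, $at^\gamma\mapsto a$, gives the
\emph{generic fiber}. We use the following elementary facts.

A homogeneous element of $R_L$ with nonzero reduction is a unit, and
of two homogeneous elements one divides the other. Hence a minimal set
of homogeneous generators of a finitely generated torsion-free graded
module is a base. It follows that $R_K$ is flat over $R_L$. It is also
integral over $R_L$: each homogeneous element has a power in $OR_L$,
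and $O$ is integral over $O_F$ as $v$ is Henselian. So $R_K$ is
faithfully flat over $R_L$.

Inverting the $t^\gamma$ with $\gamma\leq0$ turns $R_L$ into
$L[\Gamma]$. A flat graded $R$-module $M$ is therefore a graded
submodule of $M_F[\Gamma]$. In particular, the free graded modules of
finite rank are the Rees modules
$\bigoplus_\gamma\{w\in W\mid\alpha(w)\geq\gamma\}t^\gamma$ of normed
spaces $(W,\alpha)$. Also, an $F$-point of a graded $R$-scheme is the
same as a graded $F[\Gamma]$-point.

Finally, $R_K$ has a unit in every degree, so every graded object over
$R_K$ is the base change of its part of degree~$0$, which is an object
over $O$.

From now on we fix a graded reductive $R$-group $\cG$ with a graded
closed embedding
\begin{equation}
  \label{eq:standing}
  \cG\subseteq\GL(\cV),
\end{equation}
where $\cV$ is the Rees module of a normed space $(V,\nu)$. Its
generic fiber is $G$, its reduction is $\grG$, and the part of
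degree~$0$ of $\cG_{R_K}$ is $G_O$.

Every reductive $O_F$-group gives such a $\cG$ by base change, because
it is linear. Indeed, over a finite \'etale extension of $O_F$ its
identity component is split and all its components have points. We may
then induce a faithful representation from the identity component, add
the regular representation of the component group, and restrict
scalars. Further groups $\cG$ are provided by
Corollary~\ref{cor:groups}.

\begin{definition}
  A \emph{model} of a $G$-torsor $X$ over $F$ is a graded $\cG$-torsor
  over $R$ with generic fiber $X$.
\end{definition}

\begin{example}
  \label{ex:ET}
  A quadratic form $q$ with polar form $b$ extends to a graded form on
  the Rees module of a norm $\alpha$ if and only if
  $v(q(x))\geq2\alpha(x)$ and $v(b(x,y))\geq\alpha(x)+\alpha(y)$ for
  all $x$, $y$. The extension is nonsingular if and only if its
  reduction is. So, for $\mathrm O_{2n}$, models are the tame
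  compatible norms of \cite{ET}. For general groups they are close to
  the normed fiber functors of Ziegler \cite{Zi}.
\end{example}

To compare two models we use the bigraded ring
\[
B=\bigoplus_{\gamma,\delta\in\Gamma}
F^{\geq\max(\gamma,\delta)}\,t_1^\gamma t_2^\delta
\subseteq F[\Gamma^2],
\]
an analogue of the ring behind the notion of S-completeness in
\cite{AHH}. Its diagonal part is $R$, with $t=t_1t_2$. Reduction
extends to a ring homomorphism $B\to\grF$ that vanishes off the
diagonal.

\begin{lem}
  \label{lem:Hensel}
  Let $R'$ be $R$ or $B$, and let $Q$ be a smooth bigraded
  $R'$-scheme. Every bigraded $\grF$-point of $Q$ lifts to a bigraded
  $R'$-point.
\end{lem}

\begin{proof}
  Write $R'[Q]=R'[x_1,\ldots,x_m]/I$ with $x_j$ homogeneous of degree
  $d_j\in\Gamma^2$. After a translation, the given point is the
  origin; let $\mathfrak p$ be the kernel of $R'[x]\to\grF$. By
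  smoothness, $I$ is finitely generated and
  $I/\mathfrak pI\to\bigoplus\grF\,dx_j$ is injective. Lift a
  homogeneous base of $I/\mathfrak pI$ to homogeneous
  $f_1,\ldots,f_r\in I$, and choose $f_{r+1},\ldots,f_m$ among the
  $x_j$ so that the $df_j$ form a base. Nakayama's lemma gives
  $h\in1+\mathfrak p$ of degree~$0$ with $hI\subseteq(f_1,\ldots,f_r)$.
  As $h$ is a unit at every bigraded lift of the origin, it suffices
  to find such a lift at which $f_1,\ldots,f_m$ vanish. The matrix of
  their linear parts is invertible, since its determinant is
  homogeneous with nonzero reduction. So we may assume that $f_j$ has
  degree $d_j$ and
  \[
  f_j=c_j+x_j+(\text{terms of order at least }2),
  \]
  where $c_j$ has reduction $0$.

  For $d=(\gamma,\delta)$ put $|d|=|\gamma-\delta|$ and
  $\phi(d)=\max(\gamma,\delta)=\frac12(\gamma+\delta+|d|)$. Let
  $J=\{j\mid |d_j|=0\}$. If $R'=R$, set $x_j=0$ for $j\notin J$. This
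  solves the equations with $j\notin J$, for reasons of degree, and
  leaves a system of the same form with diagonal degrees only. In
  either case, after putting $t_1=t_2=1$, we need a zero $a\in F^m$ of
  the $f_j$ such that
  \begin{equation}
    \label{eq:box}
    v(a_j)\geq\phi(d_j)\text{ for all $j$},\qquad
    v(a_j)>\phi(d_j)\text{ for $j\in J$}.
  \end{equation}

  Choose $\pi_j\in K$ of value $\phi(d_j)$ and let
  $g_j=\pi_j^{-1}f_j(\pi_1y_1,\ldots,\pi_my_m)$. The coefficient of
  $\prod y_i^{n_i}$ in $g_j$ has value at least
  \[
  \textstyle
  \phi(d_j-\sum n_id_i)+\sum n_i\phi(d_i)-\phi(d_j)
  =\frac12\bigl(|d_j-\sum n_id_i|+\sum n_i|d_i|-|d_j|\bigr)\geq0.
  \]
  So $g_j\in O[y]$, and the monomials of its residue $\overline g_j$
  satisfy $\sum n_i|d_i|\leq|d_j|$. For $j\in J$, the polynomial
  $\overline g_j$ has no constant term and involves only the $y_i$
  with $i\in J$. For $j\notin J$, once these variables are set to $0$,
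  it is the sum of $y_j$ and a polynomial in the $y_i$ with
  $|d_i|<|d_j|$. Hence the $\overline g_j$ have exactly one common
  zero with $y_i=0$ for $i\in J$, and their Jacobian matrix there is
  unitriangular for a suitable order of the indices. By Hensel's lemma
  over $O$, the $f_j$ have exactly one zero $a\in K^m$ satisfying
  \eqref{eq:box}. It is separable over $F$ because the Jacobian does
  not vanish, and fixed by $\Aut(K/F)$ because it is unique. Thus
  $a\in F^m$.
\end{proof}

If $\cW$ is a free graded or bigraded $R$-module of the same rank as
$\cV$, let
\[
Q_\cW=\Isom(\cV,\cW)/\cG.
\]
The quotient of $\GL_n$ by a closed reductive subgroup is affine over
any base \cite[Theorems~9.4.1 and 9.7.6]{Al}, so $Q_\cW$ is a smooth
(bi)graded scheme. The fiber of $\Isom(\cV,\cW)$ over a (bi)graded
point of $Q_\cW$ is a (bi)graded torsor.

\begin{prop}
  \label{prop:lift}
  Every bigraded $\grG$-torsor is the reduction of a bigraded
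  $\cG$-torsor over $R$. Two bigraded $\cG$-torsors over $R$, or over
  $B$, are isomorphic as bigraded torsors if their reductions are. The
  same statements hold for graded torsors over $R$.
\end{prop}

\begin{proof}
  Let $Z$ be a (bi)graded $\grG$-torsor. The module ${}^Z\cV_\grF$ has
  a homogeneous base, so it is the reduction of a free (bi)graded
  $R$-module $\cW$. The canonical embedding
  $Z\subseteq\Isom(\cV_\grF,\cW_\grF)$ exhibits $Z$ as the fiber over
  a (bi)graded $\grF$-point of $Q_\cW$. Lift this point by
  Lemma~\ref{lem:Hensel}. For uniqueness, apply the same lemma to the
  smooth scheme of isomorphisms between the two torsors.
\end{proof}

Let $X$ be a $G$-torsor and $W={}^XV$. A point $y\in X(K)$ defines an
isomorphism $V_K\to W_K$, hence a norm $\alpha_y=\nu\circ y^{-1}$ on
$W_K$. We say that a norm on $W_K$ is \emph{split over $L$} if it has
a splitting base in $W_L$.

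\begin{lem}
  \label{lem:norm}
  If $\alpha_y$ is split over $F$ for some $y\in X(K)$, then $X$ has a
  model.
\end{lem}

\begin{proof}
  Let $\cW$ be the Rees module of $\alpha_y\rvert_W$. Then $X$ is the
  fiber over an $F$-point of $Q_\cW$, which we view as a graded
  homomorphism $\xi\colon R[Q_\cW]\to F[\Gamma]$. The isometry $y$ is
  a graded $R_K$-point of $\Isom(\cV,\cW)$ above $\xi$. So $\xi$ takes
  values in $F[\Gamma]\cap R_K=R$, and the fiber over this $R$-point
  is a model.
\end{proof}

Since $O$ is strictly Henselian, $G_O^\circ=C_O$ for a split connected
reductive group $C$ over $\Z$, and $G(K)=C(K)\,G_O(O)$. Let $T$ be a
split maximal torus of $C$. We use twice a theorem of Robinson
\cite{Ro}: the theory of algebraically closed nontrivially valued
fields is model complete, and it is complete once the characteristics
of the field and of the residue field are fixed. A first-order
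sentence thus holds in $K$ if it holds in the algebraic closures of
$\Q_p$, $\F_p((s))$ and $\Q((s))$. These are unions of complete
discretely valued fields, over which $C$ has a Cartan decomposition
\cite[\S4.4]{BT1}. Therefore
\begin{equation}
  \label{eq:Cartan}
  G(K)=G_O(O)\,T(K)\,G_O(O).
\end{equation}

\begin{prop}
  \label{prop:linked}
  Any two models $\cX_1$, $\cX_2$ of a torsor $X$ are linked.
\end{prop}

\begin{proof}
  Let $A=F[X]$ and
  $R[\cX_i]=\bigoplus A_i^\gamma t^\gamma\subseteq A[\Gamma]$. Inside
  $A[\Gamma^2]$, consider the bigraded $B$-algebra
  \[
  M=\bigoplus_{\gamma,\delta}(A_1^\gamma\cap A_2^\delta)\,
  t_1^\gamma t_2^\delta
  =R[\cX_1][t_2^\Gamma]\cap R[\cX_2][t_1^\Gamma].
  \]
  As $R[\cG]$ is flat over $R$, this intersection of comodules is a
  comodule. We claim that $\Spec M$ is a $\cG$-torsor over $B$.

  The formation of $M$ and of $B=R[t_2^\Gamma]\cap R[t_1^\Gamma]$
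  commutes with the faithfully flat extension $R\to R_K$, so to prove
  the claim we may assume $F=K$. Then $\cX_i$ comes from a torsor over
  $O$, which has a point $y_i$. By \eqref{eq:Cartan} we may arrange
  that $y_2=y_1\tau$ with $\tau\in T(K)$. Identify $X$ with $G$ by
  $y_1$, and decompose $O[G_O]=\bigoplus P_\chi$ under left
  translation by $T$, so that $f(\tau g)=\chi(\tau)f(g)$ for
  $f\in P_\chi$. With $\varepsilon(\chi)=v(\chi(\tau))$, we have
  \[
  A_1^\gamma=\bigoplus_\chi K^{\geq\gamma}P_\chi,\qquad
  A_2^\delta=\bigoplus_\chi K^{\geq\delta-\varepsilon(\chi)}P_\chi,
  \qquad
  M=\bigoplus_\chi B\,P_\chi\,t_2^{\varepsilon(\chi)}.
  \]
  The map $\varepsilon$ is additive, and each $P_\chi$ is $O$-flat and
  stable under right translations. So $f\mapsto
  ft_2^{\varepsilon(\chi)}$ defines an equivariant algebra isomorphism
  $B\otimes_OO[G_O]\to M$. This proves the claim.

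  By Proposition~\ref{prop:lift}, the reduction of $\Spec M$ lifts to
  a bigraded torsor $\cZ$ over $R$, and $\cZ_B\simeq\Spec M$. The
  substitution $t_1\mapsto t$, $t_2\mapsto1$ defines an $R$-algebra
  map $B\to R$ and a graded equivariant map $M\otimes_BR\to R[\cX_1]$.
  This is a morphism of graded torsors $\cX_1\to\cZ^{(1)}$, hence an
  isomorphism. Symmetrically, $\cX_2\simeq\cZ^{(2)}$.
\end{proof}

\begin{thm}
  \label{thm:residue}
  For graded $\cG$-torsors $\cX_1$, $\cX_2$ with reductions $Y_1$,
  $Y_2$, the following are equivalent:
  \begin{enumerate}
  \item[(a)] the generic fibers of $\cX_1$ and $\cX_2$ are isomorphic;
  \item[(b)] $Y_1$ and $Y_2$ are linked;
  \item[(c)] $Y_1$ and $Y_2$ are isomorphic as torsors without
    grading.
  \end{enumerate}
\end{thm}

\begin{proof}
  Proposition~\ref{prop:linked} shows that (a) implies (b), and (b)
  clearly implies (c). Suppose $Y_i\simeq Z^{(i)}$. By
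  Proposition~\ref{prop:lift}, $Z$ lifts to a bigraded torsor $\cZ$,
  and $\cX_i\simeq\cZ^{(i)}$. Both generic fibers are then isomorphic
  to $\cZ_F$. So (b) implies (a).

  Assume (c). The degree of the lowest homogeneous component defines a
  valuation on the fraction field of $\grF$. Its Henselization $F'$
  satisfies $\gr(F')=\grF$. The graded homomorphism $\grF\to R_{F'}$
  given on homogeneous elements by $a\mapsto at^{\deg a}$ is a section
  of reduction. Base change along it turns $\grG$ into a group as in
  \eqref{eq:standing}, and $Y_1$, $Y_2$ into graded torsors with
  reductions $Y_1$, $Y_2$. Their generic fibers are isomorphic by~(c).
  The implication from (a) to (b) over $F'$ now yields (b).
\end{proof}

We turn to isotropy. Let $\mathcal U$ be a graded representation of
$\cG$, free of finite rank. Let $P\subseteq\mathbb P(\mathcal U)$ be a
smooth closed $R$-subscheme whose affine cone is graded and
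$\cG$-stable.

\begin{thm}
  \label{thm:isotropy}
  Let $\cX$ be a model of $X$, with reduction $Y$. Then ${}^XP$ has a
  point over $F$ if and only if ${}^YP$ has a point over $\grF$, if
  and only if ${}^YP$ has a point over the fraction field of $\grF$.
\end{thm}

\begin{proof}
  The twist ${}^\cX\mathcal U$ is the Rees module of a norm $\alpha$,
  and the cone over ${}^\cX P$ is defined by forms that are
  homogeneous for the grading by $\Gamma$. If a nonzero vector $w$
  over $F$ satisfies these equations, so do $wt^{\alpha(w)}$ and its
  reduction $\tilde w$. A nonzero homogeneous vector has an invertible
  coordinate in a homogeneous base, so $\tilde w$ gives an
  $\grF$-point.

  Now take a point over the fraction field, represented by a vector
  with coordinates in $\grF$. The lowest homogeneous component of this
  vector again satisfies the equations. It defines a graded
  $\grF$-point of one of the standard affine charts of ${}^\cX P$.
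  This chart is smooth and graded, so the point lifts to $R$ by
  Lemma~\ref{lem:Hensel}, and we get an $F$-point.
\end{proof}

\section{Tame torsors over Henselian fields}
\label{sec:tame}

To produce a model of a tame torsor, we average the norms attached to
the conjugates of a point. Let $W=F^n$. Since $v(K^\times)=\Gamma$, a
norm on $W_K$ has an \emph{orthonormal} base, i.e., a splitting base
of vectors of value~$0$, and it is determined by the $O$-lattice that
this base spans. It therefore induces norms on the exterior powers of
$W_K$. By the theory of elementary divisors over $O$, any two norms on
$W_K$ have a common splitting base.

\begin{definition}
  A norm $\beta$ on $W_K$ is a \emph{mean} of the norms
  $\alpha_1,\ldots,\alpha_N$ if the following holds. For
  $1\leq d\leq n$ and all nonzero $w_1,\ldots,w_N\in\bigwedge^dW_K$
  with $\beta(w_i-w_1)>\beta(w_1)$ for all $i$,
  \begin{equation}
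    \tag{M}\label{eq:M}
    \alpha_1(w_1)+\cdots+\alpha_N(w_N)\leq N\beta(w_1),
  \end{equation}
  with equality when $d=n$.
\end{definition}

As the proof of Proposition~\ref{prop:descent} shows, \eqref{eq:M}
expresses the semistability, in the sense of Faltings--W\"ustholz
\cite{FW}, of the filtrations induced by the $\alpha_i$ on the residue
space of $\beta$. The link between semistability and the geometry of
real buildings is familiar from \cite{KLM}. The advantage of
\eqref{eq:M} is that it involves no metric.

\begin{lem}
  \label{lem:mean}
  Let $X$ be a $G$-torsor and $y_1,\ldots,y_N\in X(K)$. There is
  $y\in X(K)$ such that $\alpha_y$ is a mean of
  $\alpha_{y_1},\ldots,\alpha_{y_N}$.
\end{lem}

\begin{proof}
  Identify $X_K$ with $G_K$, and $V_K$ with $K^n$ by a
  $\nu$-orthonormal base. Since $G(K)=C(K)G_O(O)$ and $G_O(O)$
  preserves $\nu$, it suffices to prove the following statement. For a
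  homomorphism $\rho\colon C_O\to\GL_{n,O}$ and $g\in C(K)$, let
  $\nu_g=\nu\circ\rho(g)^{-1}$; then for all
  $g_1,\ldots,g_N\in C(K)$, some $\nu_g$ is a mean of the $\nu_{g_i}$.

  Fix $C$, $n$, $N$ and a finite subset of $\Z[C]$, and let $\rho$
  range over the homomorphisms whose entries are $O$-linear
  combinations of this subset. The statement is then a first-order
  sentence about valued fields. By Robinson's theorem, we may assume
  that $K$ is the algebraic closure of $\Q_p$, $\F_p((s))$ or
  $\Q((s))$, so the $g_i$ lie in $C(E)$ for a complete discretely
  valued subfield $E$. By model completeness, we may then enlarge $K$
  and assume that its value group is $\mathbb R$.

  Let $\mathcal B$ be the extended Bruhat--Tits building of $C$ over
  $E$ \cite{BT1}. It is a complete CAT(0) space, and any two of its
  points lie in an apartment $g\mathcal A$, where $g\in C(E)$ and
  $\mathcal A=X_*(T)\otimes\mathbb R=T(K)/T(O)$. The inclusion
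  $\mathcal A\subseteq C(K)/C(O)$ extends to a $C(E)$-equivariant map
  $j\colon\mathcal B\to C(K)/C(O)$. Indeed, it is equivariant for the
  normalizer of $T$, and the other relations used to glue the
  apartments say that a root element $u_r(c)$ fixes $a\in\mathcal A$
  if $v(c)\geq r(a)$. These relations also hold in $C(K)/C(O)$.

  For nonzero $w\in\bigwedge^dK^n$, let $h_w(x)=\nu_{j(x)}(w)$. The
  weight decomposition under $T$ is defined over $O$. So, if
  $g\in C(E)$ and $\rho(g)^{-1}w=\sum w_\chi$, then
  \[
  h_w(ga)=\min_\chi\bigl(\nu(w_\chi)-\chi(a)\bigr)
  \qquad\text{for $a\in\mathcal A$.}
  \]
  Thus $h_w$ is Lipschitz and concave on $\mathcal B$, and it is
  affine on geodesics if $d=n$.

  Let $b_i=g_i\cdot0\in\mathcal B$, and let $b$ be the barycenter of
  the $b_i$. This means that $(b,\ldots,b)$ is the point of the
  diagonal of $\mathcal B^N$ nearest to $(b_1,\ldots,b_N)$. For
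  $0<\eta<1$, let $b_i'$ be the point at fraction $\eta$ of the
  segment from $b$ to $b_i$. Then $(b_i')$ lies on the geodesic from
  $(b,\ldots,b)$ to $(b_i)$, so $b$ is also the barycenter of the
  $b'_i$. Put $\beta=\nu_{j(b)}$ and let $w_1,\ldots,w_N$ be as in
  \eqref{eq:M}. By continuity and the ultrametric inequality,
  $h_{w_i}=h_{w_1}$ near $b$. By Jensen's inequality
  \cite[Theorem~6.2]{Stu}, the value of a continuous concave function
  at a barycenter is at least the average of its values. For small
  $\eta$ we obtain
  \[
  Nh_{w_1}(b)\geq\sum_ih_{w_1}(b_i')=\sum_ih_{w_i}(b_i')
  \geq(1-\eta)Nh_{w_1}(b)+\eta\sum_ih_{w_i}(b_i).
  \]
  This gives \eqref{eq:M}. If $d=n$, the functions $-h_w$ are concave
  as well, and equality holds throughout.
\end{proof}

\begin{prop}
  \label{prop:descent}
  Let $F\subseteq L\subseteq K$, and let $\alpha_1,\ldots,\alpha_N$ be
  norms on $W_K$ that are split over $L$. They have at most one mean,
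  and a mean is split over $L$.
\end{prop}

\begin{proof}
  Let $\beta$ be a mean, and let $g\in\GL_n(K)$ be the matrix of a
  $\beta$-orthonormal base. For each $i$, choose $u_i\in\GL_n(O)$ such
  that the columns $e_{i1},\ldots,e_{in}$ of $gu_i$ split $\alpha_i$,
  and let $\lambda_{ia}=\alpha_i(e_{ia})$. Let $U\simeq\overline K^n$
  be the part of degree~$0$ of $\gr_\beta(W_K)$. Define the
  \emph{$i$-weight} of a nonzero vector $\sum_ac_a\tilde e_{ia}\in U$
  as the least $\lambda_{ia}$ with $c_a\neq0$. For a subspace
  $U_0\subseteq U$, let $\deg_iU_0$ be the largest total $i$-weight of
  a base of $U_0$. Then
  \begin{equation}
    \label{eq:ss}
    \sum_{i,a}\lambda_{ia}=0\qquad\text{and}\qquad
    \sum_i\deg_iU_0\leq0.
  \end{equation}
  The equality is the case $d=n$ of \eqref{eq:M}. For the inequality,
  note that a vector of $i$-weight $\lambda$ has a lift on which
  $\alpha_i$ takes the value $\lambda$. If $d=\dim U_0>0$, a fixed
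  generator of $\bigwedge^dU_0$ therefore has, for each $i$, a lift
  $w_i$ with $\alpha_i(w_i)\geq\deg_iU_0$, and \eqref{eq:M} applies.

  Let $\beta'$ be a second mean, possibly equal to $\beta$, with data
  $g'$, $u'_i$, $e'_{ib}$, $\lambda'_{ib}$, $U'$. We claim that a
  linear map $\theta\colon U'\to U$ that strictly increases
  $i$-weights for every $i$ is zero, where $0$ has weight $\infty$.
  Suppose $\theta\neq0$. For each $i$, choose a base of $U'$ adapted
  to the filtration by $i$-weights and containing a base of
  $\ker\theta$. Its vectors outside $\ker\theta$ map to a base of
  $\theta(U')$, hence
  \[
  \deg_i\theta(U')>\sum_b\lambda'_{ib}-\deg_i\ker\theta.
  \]
  Summing over $i$ contradicts \eqref{eq:ss}, and the claim follows.

  By flatness, $\Sigma=R_K\otimes_{R_L}R_K$ is a subring of
  $(K\otimes_LK)[\Gamma]$. Its part $\Sigma_0$ of degree~$0$ is
  generated additively by the $x\otimes y$ with $v(x)+v(y)\geq0$. As
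  $\Sigma$ is integral over $R_L$, the ring $\Sigma_0$ is integral
  over $O\cap L$. For every maximal ideal $\mathfrak n$ of $\Sigma_0$,
  both maps $O\to\Sigma_0$ therefore induce isomorphisms
  $\overline K\to\Sigma_0/\mathfrak n$. We show that the matrix
  \[
  z=(g\otimes1)^{-1}(1\otimes g')\in\GL_n(K\otimes_LK)
  \]
  has entries in $\Sigma_0$.

  For each triple $(i,a,b)$ with $\lambda_{ia}\leq\lambda'_{ib}$,
  define a linear form $\ell_{iab}$ on $M_n(\Sigma_0)$ by letting
  $\ell_{iab}(Z)$ be the $(a,b)$-entry of
  $(u_i\otimes1)^{-1}Z(1\otimes u'_i)$. A matrix over
  $\Sigma_0/\mathfrak n$ killed by all these forms defines a map
  $U'\to U$ that strictly increases all weights, so it is zero. The
  $\ell_{iab}$ thus generate the dual of $M_n(\Sigma_0)$ modulo every
  maximal ideal, hence they generate it. So it suffices to check that
  $\ell_{iab}(z)\in\Sigma_0$. Let $(f_c)$ be a base of $W_L$ that
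  splits $\alpha_i$, and write $f_c=\sum_ax_{ac}e_{ia}$ and
  $e'_{ib}=\sum_cy_{cb}f_c$. Then
  \[
  v(x_{ac})\geq\alpha_i(f_c)-\lambda_{ia},\qquad
  v(y_{cb})\geq\lambda'_{ib}-\alpha_i(f_c).
  \]
  The matrix $f$ of this base has entries in $L$, so
  $f\otimes1=1\otimes f$. Hence
  $\ell_{iab}(z)=\sum_cx_{ac}\otimes y_{cb}$, which lies in $\Sigma_0$
  as required.

  By symmetry, $z\in\GL_n(\Sigma_0)$. Applying the multiplication map
  $K\otimes_LK\to K$ gives $g^{-1}g'\in\GL_n(O)$, so $\beta=\beta'$.
  Taking $g'=g$, we see that the Rees module
  $gR_K^n\subseteq W_L[\Gamma]\otimes_{R_L}R_K$ of $\beta$ has equal
  pullbacks to $\Sigma$. By faithfully flat descent, it is generated
  by its intersection with $W_L[\Gamma]$. So $\gr_\beta(W_K)$ is
  spanned by the $\tilde w$ with $w\in W_L$. A base extracted from
  these gives a splitting base in $W_L$.
\end{proof}

\begin{lem}
  \label{lem:etale}
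  \begin{enumerate}
  \item[(a)] If $F=F_t$ and $Q$ is a graded finite \'etale $R$-scheme,
    every $K$-point of its generic fiber comes from a graded
    $R$-point.
  \item[(b)] The generic fiber of a connected graded reductive
    $R$-group has a maximal $F$-torus that splits over $F_t$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) The part of degree~$0$ of $Q_{R_K}$ is finite \'etale over $O$,
  hence split. So the $K$-points, the graded $R_K$-points and the
  graded $\gr(K)$-points of $Q$ are in natural bijection. As
  $\Aut(K/F)$ acts trivially on $\gr(K)$, all $K$-points of the
  \'etale scheme $Q_F$ are rational. The corresponding graded points
  take values in $F[\Gamma]\cap R_K=R$.

  (b) The scheme of maximal tori is smooth and affine
  \cite[XII, \S5]{SGA3}. By Lemmas~\ref{lem:torus} and
  \ref{lem:Hensel}, the group has a graded maximal torus. Apply (a)
  over $F_t$ to its $\ell$-torsion, for a prime $\ell\geq3$ different
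  from $\charac\overline F$. As $F_t$ contains the $\ell$-th roots of
  unity, $\Aut(K/F_t)$ acts trivially on the character lattice modulo
  $\ell$. It acts on the lattice through a finite group, hence
  trivially by Minkowski's lemma.
\end{proof}

Let $H^1_g(\grF,\grG)$ be the set of isomorphism classes, without
regard to gradings, of the $\grG$-torsors that admit a grading.

\begin{thm}
  \label{thm:main}
  Let $F$ be any Henselian valued field and let $\cG$ be as in
  \eqref{eq:standing}. A $G$-torsor is tame if and only if it has a
  model. Reduction of models defines a bijection
  \[
  \partial\colon H^1_t(F,G)\stackrel{\sim}{\to}H^1_g(\grF,\grG),
  \]
  compatible with graded homomorphisms of groups and with extensions
  of Henselian valued fields. The functor $\omega$ identifies
  $H^1_g(\grF,\grG)$ with the set of $\mu$-equivariant
  $\overline G$-torsors, two of them being identified when one is
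  isomorphic to a shift of the other.
\end{thm}

\begin{proof}
  Suppose $X$ has a point $x$ in a finite tame Galois extension $L$.
  The norms $\alpha_{\sigma x}$ on $W_K$, for $W={}^XV$ and
  $\sigma\in\Gal(L/F)$, are split over $L$ and permuted by
  $\Aut(K/F)$. By Lemma~\ref{lem:mean} they have a mean
  $\beta=\alpha_y$. By Proposition~\ref{prop:descent}, $\beta$ is
  split over $L$ and invariant under $\Aut(K/F)$.

  We now use tame descent, as in \cite{TW}. The characters
  $c\mapsto\tilde{\sigma c}$ of $L^\times$ are distinct because $L/F$
  is tame. By Dedekind's lemma, there are $c_j\in L^\times$ such that
  the square matrix $(\tilde{\sigma c_j})_{\sigma,j}$ has nonzero
  determinant. This determinant is homogeneous, hence invertible in
  $\gr(L)$. For nonzero $w\in W_L$, the sum
  $\sum_\sigma\tilde{\sigma c_j}\,\tilde{\sigma w}$ is either zero or
  the image of $\sum_\sigma\sigma(c_jw)\in W$, and $\tilde w$ is a
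  linear combination of these sums. So $\gr_\beta(W_K)$ is spanned by
  images of vectors of $W$, and $\beta$ is split over $F$. By
  Lemma~\ref{lem:norm}, $X$ has a model.

  Conversely, let $\cX$ be a model of $X$. We may assume $F=F_t$, and
  must show that $X$ is trivial. By Lemma~\ref{lem:etale}(a),
  $\cX/\cG^\circ$ has a graded point. Replacing $\cX$ by the fiber
  over it, we may assume that $\cG$ is connected.
  Lemma~\ref{lem:etale}(b), applied to $\cG$ and $\Aut(\cX)$, shows
  that $G$ and $\Aut(X)$ are split. Let $T_0$ be a split maximal torus
  of $G$. Then $X/T_0$ is the variety of pairs formed by a Borel
  subgroup of $\Aut(X)$ and a maximal torus in it, so it has a
  rational point. The fiber of $X$ over this point is a $T_0$-torsor,
  which is trivial by Hilbert's Theorem~90.

  It follows from Theorem~\ref{thm:residue} that $\partial$ is well
  defined and injective, and from Proposition~\ref{prop:lift} that it
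  is surjective. The compatibilities hold because change of group and
  change of field take models to models. The last statement follows
  from Proposition~\ref{prop:omega} and the equivalence of (b) and (c)
  in Theorem~\ref{thm:residue}, which applies to all graded
  $\grG$-torsors since they all lift.
\end{proof}

By Examples~\ref{ex:orth} and \ref{ex:ET}, the groups
$\mathrm O_{2n}$ give back the theorem of Elomary--Tignol. For any
$\cG$, we see that $H^1_t(F,G)$ is unchanged by immediate Henselian
extensions. If $G$ is defined over $O_F$, this set depends only on
$\overline F$, the group $G_{\overline F}$, and the abstract group
$\Gamma_F\otimes\Q/\Z$.

\begin{cor}
  \label{cor:groups}
  Let $H$ be a connected reductive $F$-group that splits over a tame
  extension. Then $H$ is the generic fiber of a group $\mathcal H$ as
  in \eqref{eq:standing}, so Theorem~\ref{thm:main} applies to it.
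  Moreover, $H$ has a maximal $F$-torus split by a tame extension, and
  the types of parabolic subgroups of $H$ over $F$ are the same as
  those of $\mathcal H_\grF$ over the fraction field of $\grF$.
\end{cor}

\begin{proof}
  Let $H_0$ be the split form of $H$ over $\Z$. There is a finite
  group $\Theta$ of pinned automorphisms of $H_0$ such that
  $H={}^XH_0$ for a tame torsor $X$ under
  $A=H_0^{\mathrm{ad}}\rtimes\Theta$; we take for $\Theta$ the image
  of the Galois group in the group of outer automorphisms. Embed the
  flat affine $\Z$-group $H_0\rtimes A$ in some $\GL_n$. By
  Theorem~\ref{thm:main}, $X$ has a model $\cX$. Twisting
  $H_0\subseteq\GL_n$ by $\cX$ gives $\mathcal H$, and
  Lemma~\ref{lem:etale}(b) gives the torus.

  The reduction of the $\Theta$-torsor $\cX/A^\circ$ is connected.
  Indeed, idempotents in a $\Gamma$-graded commutative ring have
  degree~$0$, so they lift by Lemma~\ref{lem:Hensel}, applied to the
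  \'etale scheme of idempotents. As $\grF$ is a union of Laurent
  polynomial rings, it is normal, and this torsor stays connected over
  the fraction field. On both sides, therefore, only $\Theta$-stable
  types can occur. For such a type, apply Theorem~\ref{thm:isotropy}
  to the corresponding flag scheme of $H_0$, embedded
  $A$-equivariantly by a power of its anticanonical bundle.
\end{proof}

It remains to decide when Theorem~\ref{thm:main} describes all of
$H^1(F,G)$. We need two properties of the torsion index $t(H)$ of a
split connected reductive group $H$. By a theorem of Grothendieck,
every $H$-torsor over a field has a zero-cycle of degree $t(H)$. By
results of Borel and Steinberg, a prime $p$ divides $t(H)$ if and only
if, over an algebraically closed field of characteristic~$0$, the
group $H$ has an elementary abelian $p$-subgroup contained in no
torus. See \cite[\S1]{To} and \cite{St}.

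\begin{thm}
  \label{thm:range}
  Let $G$ be a reductive group over $\Z$ with $G^\circ$ split and
  $G/G^\circ$ constant, and let $p$ be a prime. Every $G$-torsor over
  every Henselian field of residue characteristic $p$ is tame if and
  only if $p$ does not divide $|G/G^\circ|\,t(G^\circ)$.
\end{thm}

\begin{proof}
  Suppose $p$ does not divide this number, and let $X$ be a torsor
  over $F_t$. All finite extensions of $F_t$ have $p$-power degree. So
  $X/G^\circ$ has a rational point. The fiber over it is a
  $G^\circ$-torsor with a closed point of degree prime to $p$, hence
  of degree~$1$.

  Suppose $p$ divides the number, and let $\Omega$ be an algebraic
  closure of $\Q_p$. Then $G(\Omega)$ has a finite abelian
  $p$-subgroup $A$ contained in no torus: if $p$ divides
  $|G/G^\circ|$, take a cyclic $p$-subgroup not contained in
  $G^\circ$. Let $r$ be the rank of $A$, and let $F$ be the field of
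  Hahn series over $\Omega$ with exponents in $\Z_{(p)}^r$, ordered
  lexicographically. For its natural valuation, $\mu$ has character
  group $(\Q/\Z_{(p)})^r$, so there is a homomorphism
  $\varphi\colon\mu\to G_\Omega$ with image $A$. In any shift of the
  trivial pair, $\mu$ acts through a torus. By Theorem~\ref{thm:main},
  the pair $(G_\Omega,\varphi)$ thus defines a nontrivial torsor $X$
  over $F$.

  Now compose the natural valuation with the $p$-adic valuation of
  $\Omega$. The result is Henselian, its residue field is
  algebraically closed of characteristic $p$, and its value group is
  divisible by every prime other than $p$. For this valuation $F=F_t$,
  so $X$ is not tame.
\end{proof}

To illustrate, let $F=\Q_2((s))$ and $F'=\F_2((u))((s))$, with their
valuations of rank~$2$. Both graded rings are Laurent polynomial rings
in two variables over $\F_2$. For a split connected group $G$, Lang's
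theorem shows that the tame torsors over either field are classified
by the homomorphisms $\mu\to G_{\F_2}$ up to conjugation and shift,
where $\mu=\varprojlim(\mu_m\times\mu_m)$. For $\mathrm{PGL}_2$, the
quaternion algebras $(5,a)_F$ with $a=2$, $s$, $2s$ correspond to the
gradings
\[
M_2(\F_2)=\F_4\oplus\F_4\sigma
\]
in which the Frobenius $\sigma$ has weight $\frac12v(a)$; here $\mu$
acts through the infinitesimal group $\mu_2$. For $G$ of type $E_8$,
we obtain a bijection between the tame forms of $E_8$ over $F$ and
over $F'$ that preserves Tits indices, although $2$ is a torsion
prime.

No such comparison holds for all torsors. The field $F$ has $16$
square classes, so $H^1(F,\mathrm O_2)$ is finite, while $F'$ has
infinitely many separable quadratic extensions, so
$H^1(F',\mathrm O_2)$ is infinite.

\begin{thebibliography}{99}

\bibitem{Al} J.~Alper, Adequate moduli spaces and geometrically
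  reductive group schemes, \emph{Algebr. Geom.} \textbf{1} (2014),
  489--531.

\bibitem{AHH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, Existence
  of moduli spaces for algebraic stacks, \emph{Invent. Math.}
  \textbf{234} (2023), 949--1038.

\bibitem{BT1} F.~Bruhat and J.~Tits, Groupes r\'eductifs sur un corps
  local~I, \emph{Publ. Math. IH\'ES} \textbf{41} (1972), 5--251.

\bibitem{BT3} F.~Bruhat and J.~Tits, Groupes alg\'ebriques sur un
  corps local~III, \emph{J. Fac. Sci. Univ. Tokyo} \textbf{34} (1987),
  671--698.

\bibitem{CGP} B.~Conrad, O.~Gabber and G.~Prasad,
  \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press,
  2015.

\bibitem{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en
    groupes} (SGA~3), Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem{DM} F.~Digne and J.~Michel, Groupes r\'eductifs non connexes,
  \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{27} (1994), 345--406.

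\bibitem{ET} M.~A.~Elomary and J.-P.~Tignol, Springer's theorem for
  tame quadratic forms over Henselian fields, \emph{Math. Z.}
  \textbf{269} (2011), 309--323; arXiv:1002.1153.

\bibitem{FW} G.~Faltings and G.~W\"ustholz, Diophantine approximations
  on projective spaces, \emph{Invent. Math.} \textbf{116} (1994),
  109--138.

\bibitem{Gi} P.~Gille, Loop torsors and Abhyankar's lemma,
  arXiv:2406.16435.

\bibitem{GP} P.~Gille and A.~Pianzola, Torsors, reductive group
  schemes and extended affine Lie algebras, \emph{Mem. Amer. Math.
    Soc.} \textbf{226} (2013), no.~1063.

\bibitem{HW} Y.-S.~Hwang and A.~R.~Wadsworth, Correspondences between
  valued division algebras and graded division algebras,
  \emph{J. Algebra} \textbf{220} (1999), 73--114.

\bibitem{KLM} M.~Kapovich, B.~Leeb and J.~Millson, Polygons in
  buildings and their refined side lengths, \emph{Geom. Funct. Anal.}
  \textbf{19} (2009), 1081--1100.

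\bibitem{Of} D.~Ofek, Lower bounds on the essential dimension of
  reductive groups, arXiv:2411.03789.

\bibitem{Pr} G.~Prasad, Finite group actions on reductive groups and
  buildings and tamely-ramified descent in Bruhat--Tits theory,
  arXiv:1705.02906.

\bibitem{RTW} J.-F.~Renard, J.-P.~Tignol and A.~R.~Wadsworth, Graded
  Hermitian forms and Springer's theorem, \emph{Indag. Math.}
  \textbf{18} (2007), 97--134.

\bibitem{Ro} A.~Robinson, \emph{Complete theories}, North-Holland,
  1956.

\bibitem{SS} P.~Schwer and K.~Struyve, $\Lambda$-buildings and base
  change functors, arXiv:0910.1482.

\bibitem{Sp} T.~A.~Springer, Quadratic forms over fields with a
  discrete valuation~I, \emph{Indag. Math.} \textbf{17} (1955),
  352--362.

\bibitem{St} R.~Steinberg, Torsion in reductive groups,
  \emph{Adv. Math.} \textbf{15} (1975), 63--92.

\bibitem{Stu} K.-T.~Sturm, Probability measures on metric spaces of
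  nonpositive curvature, \emph{Contemp. Math.} \textbf{338} (2003),
  357--390.

\bibitem{Ti} U.-P.~Tietze, Zur Theorie quadratischer Formen \"uber
  Hensel-K\"orpern, \emph{Arch. Math.} \textbf{25} (1974), 144--150.

\bibitem{TW} J.-P.~Tignol and A.~R.~Wadsworth, Valuations on algebras
  with involution, \emph{Math. Ann.} \textbf{351} (2011), 109--148.

\bibitem{To} B.~Totaro, The torsion index of the spin groups,
  \emph{Duke Math. J.} \textbf{129} (2005), 249--290.

\bibitem{Ve} J.~Verstraete, Arason's filtration of the Witt group of
  dyadic valued fields, \emph{J. Algebra} (2019); arXiv:1901.00789.

\bibitem{Zi} P.~Ziegler, Normed fiber functors, arXiv:2203.17073.

\end{thebibliography}

\end{document}
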